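\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\poly}{poly}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\ket}[1]{|#1\rangle}

\title{Spectral points from operator geometric means:\\ a sharp threshold at R\'enyi order $1/2$}
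\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bug\'ar and Vrana used operator geometric means to construct multipartite entanglement monotones that interpolate between the exponentiated R\'enyi entropies of order $\alpha$ of all bipartitions. They showed that these monotones are subadditive and submultiplicative. We prove that for $\alpha\ge1/2$ they are additive and multiplicative, for every geometric mean and any number of parties. They are therefore explicit points of the asymptotic spectrum of LOCC transformations, with arbitrary weights on crossing bipartitions. For iterated two-variable means we also give a formula without regularization.

The order $1/2$ is optimal for this construction and for any other: a set of bipartitions admits interpolating spectral points for all weights if and only if $\alpha\ge1/2$ or no two of its members cross. For individual weights, we construct spectral points with crossing support below order $1/2$ and prove a converse bound. The two results match at every order for four parties, and at order zero for any number of parties.
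\end{abstract}

\section{Introduction}

Asymptotic restriction of tensors is governed by Strassen's \emph{spectral points}, the normalized monotone functionals that are additive under direct sums and multiplicative under tensor products \cite{Str88}. Jensen and Vrana \cite{JV20} found a similar description of the strong converse exponents for transformations of pure $k$-partite states by local operations and classical communication (LOCC). Each point of their spectrum has an \emph{order} $\alpha\in[0,1]$, and the points of order $0$ form Strassen's spectrum of complex tensors.

Let $B_k$ be the set of bipartitions of $[k]$ into two nonempty sides. Every $b\in B_k$ gives a spectral point $F^\alpha_b(\psi)=\Tr\psi_b^\alpha$ of order $\alpha$, where $\psi_b$ is the marginal of $\psi$ on one side of $b$. For $\alpha=0$ this is the flattening rank. Given a probability distribution $\theta$ on $B_k$, the product
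\begin{equation}
M^{\alpha,\theta}(\psi)=\prod_{b\in B_k}F_b^\alpha(\psi)^{\theta(b)}
\end{equation}
is monotone and multiplicative, but in general not additive. Call a tensor \emph{flat} if each of its marginals is a multiple of a projection. We say that a spectral point $f$ of order $\alpha$ is \emph{$\theta$-interpolating} if $f\le M^{\alpha,\theta}$, with equality on flat tensors.

Two bipartitions \emph{cross} if each side of one meets each side of the other. Crossing is what makes interpolation difficult, because the associated Schur--Weyl projections do not commute. Bug\'ar and Vrana \cite{BV22} combined such noncommuting observables by an operator geometric mean $\G$ with weights $\theta$. They obtained a subadditive and submultiplicative monotone $F^{\alpha,\G}\le M^{\alpha,\theta}$, whose definition is recalled in \eqref{eq:F}. Their motivation was the conjecture that the points $F_b^\alpha$ are the vertices of a convexly parametrized family of spectral points. We show that their functionals form such a family when $\alpha\ge1/2$, and that for $k\ge4$ and $\alpha<1/2$ no interpolating family exists.

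\subsection{Overview of results}

The \emph{crossing graph} of $\theta$ has vertex set $\supp\theta$, and its edges are the crossing pairs. Let $\kappa(\theta)$ be the largest weight of a connected component with at least two vertices. Let $\beta(\theta)$ be the largest weight of a union $\cB_Z\cup\cB_X$ of two nonempty subsets of $\supp\theta$ such that every member of $\cB_Z$ crosses every member of $\cB_X$. If the graph has no edges, we call $\theta$ \emph{noncrossing} and put $\beta=\kappa=0$. Otherwise $0<\beta\le\kappa\le1$.

\begin{itemize}
\item For $\alpha\in[1/2,1)$ and every geometric mean $\G$ with weights $\theta$, the functional $F^{\alpha,\G}$ is a $\theta$-interpolating spectral point. For noncrossing $\theta$ this holds for all $\alpha\in(0,1)$ (Theorem~\ref{thm:spectral}).
\item If $\alpha\ge1/2$ and $\G$ is an iterated two-variable mean, then $(F^{\alpha,\G})^{1/(2\alpha)}$ is the norm obtained by complex interpolation from the Schatten $2\alpha$-norms of the flattenings (Proposition~\ref{prop:norm}).
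\item The range of orders is optimal. For any $\alpha<1/2$ and any two crossing bipartitions, there are weights on these two such that no spectral point of order $\alpha$ agrees with $M^{\alpha,\theta}$ even on maximally entangled pairs (Proposition~\ref{prop:pairs} and Theorem~\ref{thm:faces}).
\item A $\theta$-interpolating point of order $\alpha$ exists if $\alpha\ge\kappa/(1+\kappa)$, and does not exist if $\alpha<\beta/(1+\beta)$ (Theorem~\ref{thm:weights}). The two thresholds coincide for $k=4$. In Strassen's spectrum, for every $k$, such a point exists if and only if $\theta$ is noncrossing (Corollary~\ref{cor:exact}).
\end{itemize}

Section~\ref{sec:prelim} fixes notation and recalls the construction of \cite{BV22}. Section~\ref{sec:spectral} proves multiplicativity and additivity. Section~\ref{sec:obstructions} contains the obstructions, and Section~\ref{sec:range} combines the two directions.

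\subsection{Relation to previous work}

\paragraph{LOCC functionals.}
Vrana \cite{Vra23} constructed spectral points of every order for weights supported on the bipartitions $\{\{j\},[k]\setminus\{j\}\}$. For general weights and $\alpha\ge1/2$, it is shown in \cite{BV22} that $F^{\alpha,\G}$ is additive and multiplicative on the subsemiring generated by flat tensors, and, nonconstructively, that there are spectral points below it. Thus the bare existence of interpolating points for $\alpha\ge1/2$ follows from that paper. Our contribution in this range is that $F^{\alpha,\G}$ itself is a spectral point on all tensors.

\paragraph{Quantum functionals.}
At order $0$, Christandl, Vrana and Zuiddam \cite{CVZ23} constructed spectral points for singleton weights, and upper and lower functionals for noncrossing weights. Further spectral points for $k\ge4$ were shown to exist in \cite{ALP26,BCFLN26}. Vrana and Zuiddam \cite{VZ26} then proved that the noncrossing upper quantum functionals are spectral points, so the existence half of our result at order $0$ is theirs. Lemma~\ref{lem:recovery} below is akin to their subspace averaging, with control of the norms added.

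\paragraph{Obstructions.}
The preprint \cite{Ext26} shows for four parties that no spectral point of order $0$ takes the values of the geometric mean of two crossing flattening ranks on Bell pairs. This is the case $\alpha=0$, $t=1/2$ of Proposition~\ref{prop:pairs}. Theorem~\ref{thm:obstruction} covers all crossing weights, but it uses the stronger requirement of being interpolating. In particular, it does not settle the question raised in \cite{Ext26} about the Bell pair values of the mean of three flattening ranks. Our decompositions are in the spirit of the non-rigidity of the Walsh--Hadamard matrix \cite{AW17} and of Hrube\v{s}'s sum-of-squares formulas \cite{Hru24}.

\section{Preliminaries}\label{sec:prelim}

Hilbert spaces are finite-dimensional and logarithms are to base $2$. For $\cV=\cV_1\otimes\dots\otimes\cV_k$ and $S\subseteq[k]$, put $\cV_S=\bigotimes_{j\in S}\cV_j$. An operator $Y$ on $\cV_S$ is identified with $Y\otimes I$ and is said to \emph{act on $S$}. Its trace and its Schatten (quasi-)norms $\|Y\|_p$ are computed on $\cV_S$, and $\|Y\|$ is the operator norm.

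We write $S_b$ for the side of $b$ that does not contain $k$, and $\psi_b$ for the marginal on $S_b$. Two bipartitions $b,c$ fail to cross exactly when $S_b$ and $S_c$ are nested or disjoint. For $\alpha\in(0,1)$ we always put
\[
s=\frac{1-\alpha}{\alpha}.
\]

\subsection{Spectral points}

A \emph{spectral point of order $\alpha\in(0,1)$} is a nonnegative functional $f$ on vectors in $k$-partite Hilbert spaces with the following properties. It is invariant under local isometries, additive under $\oplus$, multiplicative under $\otimes$, and equal to $r$ on the unit tensor $\langle r\rangle=\sum_{i=1}^r\ket{i}^{\otimes k}$. It satisfies $f(c\psi)=|c|^{2\alpha}f(\psi)$, and
\begin{equation}\label{eq:projection}
f(\psi)^{1/\alpha}\ge f(\Pi\psi)^{1/\alpha}+f((I-\Pi)\psi)^{1/\alpha}
\end{equation}
for every orthogonal projection $\Pi$ acting on one party. At order $0$ the last two conditions are replaced by monotonicity under restriction.

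By \cite[Theorem 3]{JV20}, these are exactly the points of order $\alpha$ in the asymptotic spectrum of LOCC transformations. In particular, they do not increase under LOCC or under local contractions.

\subsection{Operator geometric means}

Following \cite[Definition 2.1]{BV22}, a \emph{geometric mean} assigns a positive definite operator $\G(A)$ to each tuple $A=(A_b)_b$ of positive definite operators on a common space. It is unitarily covariant and monotone in each argument, and it satisfies
\[
\G(A\otimes A')=\G(A)\otimes\G(A'),\quad \G(A\oplus A')=\G(A)\oplus\G(A'),\quad \G(cA)=c\,\G(A)
\]
for $c>0$, where operations on tuples are componentwise. The remaining axiom of \cite{BV22} will not be needed.

On commuting arguments, $\G(A)=\prod_bA_b^{\theta(b)}$ for a probability distribution $\theta$, the \emph{weights} of $\G$. Every $\theta$ is realized by iterating the two-variable means
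\[
X\#_tY=X^{1/2}(X^{-1/2}YX^{-1/2})^tX^{1/2}
\]
(see \cite[Remark 2.2]{BV22}). We use the following direct consequences of the axioms freely.
\begin{itemize}
\item The mean is compatible with restriction to a common invariant subspace, and it commutes with every operator that commutes with all the arguments.
\item If $Y>0$ commutes with all the arguments, then $\G((YA_b)_b)=Y\G(A)$.
\item If all the arguments act on $S$, then so does the mean.
\item The mean does not depend on arguments of weight zero, since it is monotone in them and invariant under rescaling them.
\item The \emph{dual} $\G^\vee(A)=\G((A_b^{-1})_b)^{-1}$ is a geometric mean with the same weights.
\end{itemize}
We also need the transformer inequality, stated in \cite[Remark 2.2]{BV22}.

\begin{lemma}\label{lem:transformer}
If $\sum_lT_l^*A_b^{(l)}T_l\le A'_b$ for all $b$, then $\sum_lT_l^*\G(A^{(l)})T_l\le\G(A')$. In particular, $\langle x,\G(A)x\rangle\le\prod_b\langle x,A_bx\rangle^{\theta(b)}$.
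\end{lemma}
\begin{proof}
By taking direct sums and rescaling, we may assume that there is one term and that $\|T\|\le1$. Suppose first that $T$ is an isometry, with range projection $P$. Then
\[
A_b\le(1+\epsilon)PA_bP+(1+\epsilon^{-1})(I-P)A_b(I-P),
\]
so $T^*\G(A)T\le(1+\epsilon)\G((T^*A_bT)_b)$ for every $\epsilon>0$, which proves the claim. In general, apply this case to the isometry $x\mapsto Tx\oplus(I-T^*T)^{1/2}x$ and the operators $A_b\oplus\epsilon I$. It gives $T^*\G(A)T\le\G((A'_b+\epsilon I)_b)\le(1+O(\epsilon))\G(A')$.
\end{proof}

\subsection{Isotypic decompositions}

Let a finite group $\Gamma$ act \emph{locally} on $\cV$, that is, by a unitary representation on each $\cV_j$. Write $g_S$ for the action of $g$ on $\cV_S$, and $g$ for $g_{[k]}$. Let $D_S^\Gamma$ be the operator on $\cV_S$ that multiplies the isotypic component of each irreducible representation $\rho$ by $\dim\rho$.

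This operator is the image of a central element of the group algebra. It therefore commutes with $g_{S'}$ and $D_{S'}^\Gamma$ whenever $S'$ contains $S$ or is disjoint from it. An invariant vector $x$ satisfies $g_Sx=g^{-1}_{[k]\setminus S}x$, and hence $D_S^\Gamma x=D^\Gamma_{[k]\setminus S}x$. For a product action we have $D_S^{\Gamma_1\times\Gamma_2}=D_S^{\Gamma_1}\otimes D_S^{\Gamma_2}$. For a subgroup $\Gamma'\le\Gamma$, the operators $D_S^{\Gamma'}$ and $D_S^\Gamma$ commute, and Frobenius reciprocity gives
\begin{equation}\label{eq:subgroup}
D_S^{\Gamma'}\le D_S^\Gamma\le[\Gamma:\Gamma']\,D_S^{\Gamma'}.
\end{equation}

Let $\cE(Y)=|\Gamma|^{-1}\sum_g gYg^{-1}$. If $Y\ge0$ acts on $S$ and $0<t\le1$, then
\begin{equation}\label{eq:twirl}
\cE(Y)\le\|Y\|_{1/t}\,(D_S^\Gamma)^{-t}.
\end{equation}
Indeed, $\|\cE(Y)\|_{1/t}\le\|Y\|_{1/t}$ by the triangle inequality, and by Schur's lemma each eigenvalue of $\cE(Y)$ on the $\rho$-isotypic component has multiplicity at least $\dim\rho$. The restriction $t\le1$ is the source of the threshold $1/2$.

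The number of irreducible summands of $\cV_S$ is $\Tr(D_S^\Gamma)^{-1}$. We put
\[
\mu_\Gamma=\max_{S\subseteq[k]}\Tr(D_S^\Gamma)^{-1}.
\]
For the symmetric group $\Sym_n$ acting on $\cH^{\otimes n}$, we write $D_{S,n}$ and $\mu_n$. By Schur--Weyl duality, $\mu_n\le\poly(n)$ for fixed $\cH$.

\subsection{The upper functionals}

Let $A_{S,n}=\sum_{\lambda\vdash n}2^{nH(\lambda/n)}P_\lambda^{\cH_S}$, where the $P_\lambda^{\cH_S}$ are the isotypic projections on $\cH_S^{\otimes n}$ and $H$ is the Shannon entropy. For $\alpha\in(0,1)$ and a geometric mean $\G$ with arguments indexed by $B_k$, the functional of \cite[Example 4.10]{BV22} is
\begin{equation}\label{eq:F}
F^{\alpha,\G}(\psi)=\lim_{n\to\infty}\big\langle\psi^{\otimes n},\G\big((A_{S_b,n}^s)_b\big)\psi^{\otimes n}\big\rangle^{\alpha/n}.
\end{equation}
In \cite{BV22} the arguments are first restricted to the symmetric subspace, which does not change the value.

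For a $\Gamma$-invariant vector $x$, define
\[
q_\Gamma(x)=\big\langle x,\G\big(((D^\Gamma_{S_b})^s)_b\big)x\big\rangle,\qquad q_n(\psi)=q_{\Sym_n}(\psi^{\otimes n}),\qquad q_0=1.
\]
Replacing any $S_b$ by its complement does not change $q_\Gamma(x)$. The standard estimates for the dimensions of irreducible representations of $\Sym_n$ give $D_{S,n}\le A_{S,n}\le\poly(n)D_{S,n}$, and these operators commute. Hence $F^{\alpha,\G}(\psi)=\lim_nq_n(\psi)^{\alpha/n}$.

The next proposition collects the properties from \cite[Theorem 4.5 and Proposition 5.1]{BV22} that we need. We include a short proof in the present notation.

\begin{proposition}\label{prop:upper}
The limit $F=F^{\alpha,\G}$ exists. It is invariant under local isometries, homogeneous of degree $2\alpha$ and subadditive, and it satisfies \eqref{eq:projection} and $F\le M^{\alpha,\theta}$.
\end{proposition}
\begin{proof}
Let $\psi\ne0$ and $\sigma=\psi_b^\alpha/\Tr\psi_b^\alpha$. The operator $\sigma^{\otimes n}$ commutes with $D_{S_b,n}$, and it is at most $D_{S_b,n}^{-1}$ by \eqref{eq:twirl}. Since $\psi_b=F_b^\alpha(\psi)^{1/\alpha}\sigma^{1+s}$, we get
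\begin{equation}\label{eq:onecut}
\langle\psi^{\otimes n},D_{S_b,n}^s\psi^{\otimes n}\rangle\le F_b^\alpha(\psi)^{n/\alpha}.
\end{equation}
Lemma~\ref{lem:transformer} now gives $q_n^{\alpha/n}\le M^{\alpha,\theta}$. By \eqref{eq:subgroup} we have $q_{m+n}\ge q_mq_n$, so the limit exists and equals $\sup_{n\ge1}q_n^{\alpha/n}$. Invariance and homogeneity hold for each $n$.

Let $\Pi$ act on party $j$, and put $\psi_1=\Pi\psi$ and $\psi_2=(I-\Pi)\psi$. Represent every bipartition by the side that avoids $j$, and let $X$ be the resulting mean for $\Sym_n$. It commutes with $\Sym_n$ and with all operators on $\cH_j^{\otimes n}$. Thus $q_n(\psi)=\sum_m\binom nm\langle x_m,Xx_m\rangle$, where $x_m=\psi_1^{\otimes m}\otimes\psi_2^{\otimes(n-m)}$. Applying \eqref{eq:subgroup} to $\Sym_m\times\Sym_{n-m}$ and using $1+s=1/\alpha$, we obtain
\[
\sum_m\binom nm q_m(\psi_1)q_{n-m}(\psi_2)\le q_n(\psi)\le\sum_m\binom nm^{1/\alpha}q_m(\psi_1)q_{n-m}(\psi_2).
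\]
For each $\epsilon\in(0,1)$ there is a $c>0$ such that, for all $m$,
\[
c\,((1-\epsilon)F(\psi_i))^{m/\alpha}\le q_m(\psi_i)\le F(\psi_i)^{m/\alpha}.
\]
By the binomial theorem, the lower bound on $q_n(\psi)$ gives \eqref{eq:projection}. The upper bound gives $F(\psi)\le F(\psi_1)+F(\psi_2)$, which includes subadditivity.
\end{proof}

\section{Spectral points from geometric means}\label{sec:spectral}

The vector $(\psi\otimes\varphi)^{\otimes n}$ is invariant under $\Sym_n\times\Sym_n$ and under its diagonal subgroup. Multiplicativity says that $q_\Gamma$ has nearly the same value for these two groups. We prove this by comparing $q_\Gamma$ with a quantity that does not involve any group. The comparison works for the following class of means.

\begin{definition}\label{def:admissible}
A geometric mean $\G$ with weights $\theta$ is \emph{$\alpha$-admissible} if there are a partition of $\supp\theta$ into blocks $C_1,\dots,C_r$ and geometric means $\G_i$ with weights $(\theta(b)/\theta(C_i))_{b\in C_i}$ such that the following hold, where $s_i=s\,\theta(C_i)$ and $U_i=\bigcup_{b\in C_i}S_b$.
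\begin{enumerate}[({A}1)]
\item If $i<j$ and $b\in C_j$, then $S_b$ contains $U_i$ or is disjoint from it.
\item For each $i$, either $s_i\le1$ or $|C_i|=1$.
\item $\G(A)=\prod_i\G_i\big((A_b^{\theta(C_i)})_{b\in C_i}\big)$ whenever arguments from different blocks commute.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:admissible}
If $\alpha\ge1/2$ or $\theta$ is noncrossing, then every geometric mean with weights $\theta$ is $\alpha$-admissible. If $s\,\kappa(\theta)\le1$, then some geometric mean with weights $\theta$ is $\alpha$-admissible.
\end{lemma}
\begin{proof}
For $\alpha\ge1/2$ take a single block. In the other cases take the components of the crossing graph, ordered so that $\max_{b\in C_i}|S_b|$ is nondecreasing. Then (A2) holds.

To prove (A1), observe that if $b\in\supp\theta$ lies outside a component $C$ and $S_b\supseteq S_c$ for one $c\in C$, then this holds for all $c\in C$. Indeed, if $c'\in C$ crosses $c$, then $S_{c'}$ meets $S_b$ and does not contain it, so $S_{c'}\subseteq S_b$.

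Now let $i<j$, $b\in C_j$ and $c\in C_i$. If $S_b\subseteq S_c$, then by the observation $S_c$ strictly contains $S_{b'}$ for every $b'\in C_j$, contrary to the ordering. So $S_c$ is contained in $S_b$ or disjoint from it. By the observation, the same alternative holds for all $c\in C_i$. This is (A1).

For noncrossing $\theta$ the blocks are singletons, and (A3) holds for every $\G$. In general, choose any means $\G_i$ with the required weights, and a mean $\G_0$ with weights $(\theta(C_i))_i$. Form the operators $\G_0(A_{b_1},\dots,A_{b_r})$ for $(b_1,\dots,b_r)\in C_1\times\dots\times C_r$. Apply $\G_r$ in the index $b_r$, then $\G_{r-1}$ in the index $b_{r-1}$, and so on. This composition is a geometric mean. If arguments from different blocks commute, the initial operators are $\prod_iA_{b_i}^{\theta(C_i)}$, and pulling out the commuting factors at each step gives (A3). In particular, the weights are $\theta$.
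\end{proof}

Fix an $\alpha$-admissible mean and a $k$-partite space $\cV$. Let $\Omega_i$ be the set of tuples $\omega=(\omega_b)_{b\in C_i}$ in which $\omega_b>0$ acts on $S_b$ and $\|\omega_b\|_{1/s_i}<1$. For $\omega\in\Omega_i$, the operator
\[
K_i(\omega)=\G_i^\vee(\omega)^{-1/2}
\]
acts on $U_i$. Define functions on $\cV$ recursively by
\begin{equation}
N_{r+1}(y)=\|y\|,\qquad N_i(y)=\inf_{\omega\in\Omega_i}N_{i+1}(K_i(\omega)y).
\end{equation}
We will show that $N_1^2$ approximates $q_\Gamma$ on invariant vectors. The idea of comparing an optimization over states with a single invariant operator is familiar from the theory of R\'enyi mutual information \cite{HT16}.

\begin{lemma}\label{lem:N}
For $1\le i\le r+1$ the following hold.
\begin{enumerate}
\item $N_i$ is absolutely homogeneous and invariant under local unitaries.
\item If $T$ acts on $U_h$ for some $h<i$, then $N_i(Ty)\le\|T\|N_i(y)$.
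\item $N_i(y_1+\dots+y_L)\le L^{c_i}\max_lN_i(y_l)$, where $c_i$ depends only on $s_i,\dots,s_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use downward induction on $i$. The case $i=r+1$ is clear, with $c_{r+1}=1$. Part (i) follows from unitary covariance.

For (ii), assume that $\|T\|\le1$ and let $\omega\in\Omega_i$. By (A1), either $U_h\cap U_i=\emptyset$ or $U_h\subseteq U_i$. In the first case $T$ commutes with $K_i(\omega)$, and the induction hypothesis applies. In the second case put
\[
\tilde\omega_b=\begin{cases}T\omega_bT^*+\epsilon I&\text{if $U_h\subseteq S_b$,}\\ \omega_b&\text{if $U_h\cap S_b=\emptyset$.}\end{cases}
\]
Contractions do not increase singular values, so $\tilde\omega\in\Omega_i$ for small $\epsilon>0$. Moreover, $T\omega_bT^*\le\tilde\omega_b$ for every $b\in C_i$. Lemma~\ref{lem:transformer} gives $TK_i(\omega)^{-2}T^*\le K_i(\tilde\omega)^{-2}$. Thus $T'=K_i(\tilde\omega)TK_i(\omega)^{-1}$ is a contraction acting on $U_i$, and
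\[
N_i(Ty)\le N_{i+1}(T'K_i(\omega)y)\le N_{i+1}(K_i(\omega)y).
\]
Taking the infimum over $\omega$ proves (ii).

For (iii), let $\omega^{(1)},\dots,\omega^{(L)}\in\Omega_i$ and $a=\max\{1,s_i\}$. Then $\tilde\omega=L^{-a}\sum_l\omega^{(l)}$ lies in $\Omega_i$. For $s_i\le1$ this is the triangle inequality, and for $s_i>1$ it is the subadditivity of $Y\mapsto\Tr Y^{1/s_i}$ on positive operators. By monotonicity, $K_i(\omega^{(l)})^{-2}\le L^aK_i(\tilde\omega)^{-2}$. Hence the operators $T_l=K_i(\tilde\omega)K_i(\omega^{(l)})^{-1}$, which act on $U_i$, have norm at most $L^{a/2}$. Therefore
\[
N_i\Big(\sum_ly_l\Big)\le N_{i+1}\Big(\sum_lT_lK_i(\omega^{(l)})y_l\Big)\le L^{c_{i+1}+a/2}\max_lN_{i+1}(K_i(\omega^{(l)})y_l).
\]
Now take the infimum over each $\omega^{(l)}$.
\end{proof}

Let $\Gamma$ act locally on $\cV$, and put
\[
L=\lceil\log\dim\cV\rceil+2,\qquad K_i^\Gamma=\G_i\big(((D_{S_b}^\Gamma)^{s_i})_{b\in C_i}\big)^{1/2}.
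\]
The operators $K_i^\Gamma$ commute with $\Gamma$ and, by (A1), with each other. By (A3), every invariant $x$ satisfies
\begin{equation}\label{eq:factor}
q_\Gamma(x)=\|K_r^\Gamma\cdots K_1^\Gamma x\|^2.
\end{equation}
The operator $K_i^\Gamma K_i(\omega)^{-1}$ may have a very large norm. The next two lemmas show that its large part can be discarded.

\begin{lemma}\label{lem:truncation}
Let $\omega\in\Omega_i$ and $T=K_i^\Gamma K_i(\omega)^{-1}$. There is an orthogonal projection $Q$ acting on $U_i$ such that $\cE(Q)\le I/2$ and $\|(I-Q)T\|\le2^{s_i}\sqrt L$.
\end{lemma}
\begin{proof}
Suppose that $s_i\le1$. By \eqref{eq:twirl}, $\cE(\omega_b)\le(D_{S_b}^\Gamma)^{-s_i}$ for all $b\in C_i$. Lemma~\ref{lem:transformer} gives $\cE(\G_i^\vee(\omega))\le(K_i^\Gamma)^{-2}$, which means $\cE(TT^*)\le I$. Let $Q$ be the spectral projection of $TT^*$ for $(2,\infty)$. Then $Q\le TT^*/2$, so $\cE(Q)\le I/2$. Also $\|(I-Q)T\|\le\sqrt2\le\sqrt L$.

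Otherwise $C_i=\{b\}$ by (A2). Write $t=s_i$, $D=D_{S_b}^\Gamma$ and $\sigma=\omega_b^{1/t}$, so that $T=D^{t/2}\sigma^{t/2}$ and $\Tr\sigma<1$. For $0\le j<L$ define three projections on $\cV_{S_b}$:
\begin{itemize}
\item $P_j$ is the spectral projection of $D$ for $[2^j,2^{j+1})$;
\item $E_j$ is the spectral projection of $\sigma$ for $(2^{1-j},\infty)$;
\item $Q_j$ is the orthogonal projection onto the range of $P_jD^{t/2}E_j$.
\end{itemize}
Then $\sum_jP_j=I$, $Q_j\le P_j$ and $\Tr Q_j\le\Tr E_j\le2^{j-1}$. By \eqref{eq:twirl},
\[
\cE(Q_j)=P_j\cE(Q_j)P_j\le2^{j-1}P_jD^{-1}\le P_j/2.
\]
So $Q=\sum_jQ_j$ satisfies $\cE(Q)\le I/2$. Each of the operators
\[
(P_j-Q_j)T=(P_j-Q_j)\,P_jD^{t/2}\,(I-E_j)\sigma^{t/2}
\]
has norm at most $(2^{j+1}\cdot2^{1-j})^{t/2}=2^t$. These $L$ operators have orthogonal ranges and sum to $(I-Q)T$.
\end{proof}

\begin{lemma}\label{lem:recovery}
Let $z\in\cV$ be invariant, and let $Q$ be an orthogonal projection acting on $U$ with $\cE(Q)\le I/2$. Then
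\[
z=\sum_{l=1}^LR_l\,g_l\,(I-Q)z
\]
for some $g_l\in\Gamma$ and some operators $R_l$ that act on $U$ and satisfy $\|R_l\|\le2$.
\end{lemma}
\begin{proof}
Choose the $g_l$ independently and uniformly, and put $Q_l=g_lQg_l^{-1}$ and $W=Q_1\cdots Q_L$. Averaging successively over $g_L,\dots,g_1$ shows that the expectation of $WW^*$ is at most $2^{-L}I$. Its expected trace is thus at most $1/4$, so some choice has $\|W\|\le1/2$. We have
\[
I-W=\sum_lQ_1\cdots Q_{l-1}(I-Q_l),
\]
and $(I-Q_l)z=g_l(I-Q)z$ by invariance. Take $R_l=(I-W)^{-1}Q_1\cdots Q_{l-1}$.
\end{proof}

\begin{proposition}\label{prop:compare}
There is a constant $c$, depending only on $s_1,\dots,s_r$, such that every $\Gamma$-invariant $x\in\cV$ satisfies
\[
L^{-c}\,q_\Gamma(x)\le N_1(x)^2\le\mu_\Gamma^s\,q_\Gamma(x).
\]
\end{proposition}
\begin{proof}
For $\mu>\mu_\Gamma$, the tuple $\omega_b=(\mu D_{S_b}^\Gamma)^{-s_i}$ lies in $\Omega_i$ and has $K_i(\omega)=\mu^{s_i/2}K_i^\Gamma$. Since $\sum_is_i=s$, the upper bound follows from \eqref{eq:factor}.

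For the lower bound, let $y$ be invariant and $\omega\in\Omega_i$. Take $T$ and $Q$ from Lemma~\ref{lem:truncation}. The vector $K_i^\Gamma y=TK_i(\omega)y$ is invariant, so Lemma~\ref{lem:recovery} gives
\[
K_i^\Gamma y=\sum_{l=1}^LR_l\,g_l\,(I-Q)T\,K_i(\omega)y.
\]
Here $R_l$ and $(I-Q)T$ act on $U_i$, and $g_l$ is a local unitary. Apply Lemma~\ref{lem:N} to $N_{i+1}$ and take the infimum over $\omega$. This yields
\[
N_{i+1}(K_i^\Gamma y)\le2^{1+s_i}L^{c_{i+1}+1/2}N_i(y).
\]
Use this inequality for $i=1,\dots,r$ with $y=K_{i-1}^\Gamma\cdots K_1^\Gamma x$, and apply \eqref{eq:factor}. The constant factors can be absorbed into a power of $L$, because $L\ge2$.
\end{proof}

\begin{theorem}\label{thm:spectral}
Let $\alpha\in(0,1)$, and let $\G$ be an $\alpha$-admissible geometric mean with weights $\theta$. Then $F^{\alpha,\G}$ is a $\theta$-interpolating spectral point of order $\alpha$. In particular, this holds for every geometric mean if $\alpha\ge1/2$ or if $\theta$ is noncrossing.
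\end{theorem}
\begin{proof}
Write $F=F^{\alpha,\G}$. By Proposition~\ref{prop:upper}, it remains to prove multiplicativity, equality on flat tensors and superadditivity.

\emph{Multiplicativity.} Apply Proposition~\ref{prop:compare} to $x=(\psi\otimes\varphi)^{\otimes n}$, once with $\Sym_n\times\Sym_n$ and once with its diagonal subgroup. The values of $q_\Gamma(x)$ are $q_n(\psi)q_n(\varphi)$ and $q_n(\psi\otimes\varphi)$, respectively. In both cases $L=O(n)$ and $\mu_\Gamma\le\poly(n)$. So both values are within a polynomial factor of $N_1(x)^2$, and $F(\psi\otimes\varphi)=F(\psi)F(\varphi)$.

\emph{Flat tensors.} Let $\psi$ be a unit vector, $x=\psi^{\otimes n}$ and $\Gamma=\Sym_n$. Then
\begin{equation}\label{eq:inverse}
\langle x,D_{S_b,n}^{-1}x\rangle\le\mu_n\|\psi_b\|^n.
\end{equation}
Put $Y_i=(K_i^\Gamma)^{-2}$ and $y_i=\mu_n^{s_i}\prod_{b\in C_i}\|\psi_b\|^{ns\theta(b)}$. If $s_i\le1$, then Lemma~\ref{lem:transformer} for $\G_i^\vee$, Jensen's inequality and \eqref{eq:inverse} give $\langle x,Y_ix\rangle\le y_i$. If $s_i>1$, the block is a singleton, and \eqref{eq:inverse} reads $\langle x,Y_i^{1/s_i}x\rangle\le y_i^{1/s_i}$.

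The $Y_i$ commute, so they have a joint distribution in the state $x$. By Markov's inequality and the union bound, with probability at least $1/2$ we have $Y_i\le(2r)^{\max\{1,s_i\}}y_i$ for all $i$. Hence
\[
q_n(\psi)=\Big\langle x,\prod_iY_i^{-1}x\Big\rangle\ge c'\prod_iy_i^{-1},
\]
with $c'>0$ independent of $n$. It follows that
\[
F(\psi)\ge\prod_b\|\psi_b\|^{-(1-\alpha)\theta(b)}.
\]
For flat $\psi$ the right-hand side is $M^{\alpha,\theta}(\psi)$. By homogeneity, $F=M^{\alpha,\theta}$ on all flat tensors. In particular, $F$ is normalized on the unit tensors.

\emph{Superadditivity.} The tensor $(\psi\oplus\varphi)^{\otimes n}$ is the direct sum over $m$ of the tensors $\langle\binom nm\rangle\otimes\psi^{\otimes m}\otimes\varphi^{\otimes(n-m)}$. By \eqref{eq:projection} and the two previous steps,
\[
F(\psi\oplus\varphi)^n\ge\max_m\binom nmF(\psi)^mF(\varphi)^{n-m}\ge\frac{(F(\psi)+F(\varphi))^n}{n+1}.
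\]
Take $n$th roots and let $n\to\infty$.

The last sentence of the theorem follows from Lemma~\ref{lem:admissible}.
\end{proof}

For iterated two-variable means and $\alpha\ge1/2$, the limit in \eqref{eq:F} can be evaluated. Given norms $\nu_0,\nu_1$ on $\cH$, the complex interpolation norm is
\[
[\nu_0,\nu_1]_t(\psi)=\inf_\Psi\max_{j\in\{0,1\}}\sup_{\operatorname{Re}z=j}\nu_j(\Psi(z)).
\]
Here $\Psi$ ranges over the bounded continuous functions on the strip $0\le\operatorname{Re}z\le1$ that are analytic in its interior and satisfy $\Psi(t)=\psi$. We use two standard facts \cite[Sections 4.5 and 5.5]{BL76}. First, $[\nu_0,\nu_1]_t^*=[\nu_0^*,\nu_1^*]_t$, where the star denotes the dual norm. Second, the Hilbert norms with Gram operators $X$ and $Y$ interpolate to the one with Gram operator $X\#_tY$; after simultaneous diagonalization this is interpolation of weighted $\ell_2$ spaces.

\begin{proposition}\label{prop:norm}
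Let $\alpha\in[1/2,1)$, and let $\G$ be given by a finite expression in the operations $\#_t$. In this expression, replace each $\#_t$ by $[\,\cdot\,,\cdot\,]_t$, and replace the argument $b$ by the Schatten $2\alpha$-norm $\nu_b$ of the flattening along $b$. If $\nu$ is the resulting norm, then $F^{\alpha,\G}(\psi)=\nu(\psi)^{2\alpha}$.
\end{proposition}
\begin{proof}
Say that operators $X_n>0$ on $\cH^{\otimes n}$ \emph{represent} a norm $\nu$ if, uniformly in $\psi$,
\[
\langle\psi^{\otimes n},X_n\psi^{\otimes n}\rangle\le\poly(n)\,\nu(\psi)^{2n},\qquad
\langle\psi^{\otimes n},X_n^{-1}\psi^{\otimes n}\rangle\le\poly(n)\,\nu^*(\psi)^{2n}.
\]
In that case $\langle\psi^{\otimes n},X_n\psi^{\otimes n}\rangle^{1/(2n)}\to\nu(\psi)$. For the lower bound, choose $\varphi$ with $\nu^*(\varphi)=1$ and $\langle\varphi,\psi\rangle=\nu(\psi)$, and use
\[
|\langle\varphi,\psi\rangle|^{2n}\le\langle\psi^{\otimes n},X_n\psi^{\otimes n}\rangle\langle\varphi^{\otimes n},X_n^{-1}\varphi^{\otimes n}\rangle.
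\]

The operators $D_{S_b,n}^s$ represent $\nu_b$. The first bound is \eqref{eq:onecut}, and the second is H\"older's inequality:
\[
\Tr\psi_b^{\otimes n}D_{S_b,n}^{-s}\le\mu_n^s\|\psi_b\|_{1/(1-s)}^n=\mu_n^s\,\nu_b^*(\psi)^{2n}.
\]
If $X_n$ and $Y_n$ represent $\nu_0$ and $\nu_1$, then $X_n\#_tY_n$ represents $[\nu_0,\nu_1]_t$. For the first bound, use $\Psi(z)^{\otimes n}$ as a competitor in the interpolation of the two Hilbert norms. The second bound follows in the same way from duality and $(X_n\#_tY_n)^{-1}=X_n^{-1}\#_tY_n^{-1}$. Induction on the expression completes the proof.
\end{proof}

\section{Obstructions from crossing bipartitions}\label{sec:obstructions}

Both obstructions in this section write a flat tensor as a sum of a few tensors on which $f$ has to be smaller, and then apply the following inequality.

\begin{lemma}\label{lem:triangle}
Let $f$ be a spectral point of order $\alpha\in[0,1)$, and let $p_l>0$ with $\sum_lp_l=1$. For vectors $\psi_l$ in the same space, $f(\sum_l\psi_l)\le\sum_lp_l^{-k\alpha}f(\psi_l)$.
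\end{lemma}
\begin{proof}
Applying the contraction $(x_l)_l\mapsto\sum_l\sqrt{p_l}\,x_l$ at every party maps $\bigoplus_lp_l^{-k/2}\psi_l$ to $\sum_l\psi_l$.
\end{proof}

To control all the flattenings at once, we distribute the qubits of a Shor code \cite{Sho95} among the parties. Write $\ket\pm=(\ket0\pm\ket1)/\sqrt2$.

\begin{lemma}\label{lem:code}
Let $\cB_Z,\cB_X\subseteq B_k$ be nonempty, and suppose that every member of $\cB_Z$ crosses every member of $\cB_X$. There is an isometry $V$ from $\mathbb C^2$ into a $k$-partite space with the following property. For every $b\in B_k$, up to isometries on the two sides of $b$, it has the form $v\mapsto V_bv\otimes\Phi_b$, where $\Phi_b$ is a flat bipartite unit vector and $V_b$ is of one of three types:
\begin{itemize}
\item[(Z)] $V_b\ket u=\ket u\ket u$ for $u\in\{0,1\}$;
\item[(X)] $V_b\ket\pm=\ket\pm\ket\pm$;
\item[(O)] $V_b$ gives the qubit to one of the two sides.
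\end{itemize}
The members of $\cB_Z$ have type Z, and those of $\cB_X$ have type X.
\end{lemma}
\begin{proof}
Take an array of qubits with a row for each side $R$ of each member of $\cB_X$, and a column for each side $S$ of each member of $\cB_Z$. Give the qubit $(R,S)$ to a party in the nonempty set $R\cap S$. Let $\cC_u$ be the set of binary arrays with constant rows in which the number of nonzero rows has parity $u$. Let $V\ket u$ be the normalized uniform superposition over $\cC_u$.

A uniform superposition over a binary affine subspace is flat, because the nonzero part of each flattening is a direct sum of identical constant blocks. This applies to $V\ket0$ and to $V\ket+$. For $w\in\cC_1$, the bit flip $X^w$ is a local unitary that exchanges $V\ket0$ and $V\ket1$. Multiplication by the parity sign of a column is a local unitary that exchanges $V\ket+$ and $V\ket-$.

Fix $b$, and consider which of its sides hold the whole support of some element of $\cC_1$.
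\begin{itemize}
\item Neither side does. Then any element of $\cC_0$ differs from any element of $\cC_1$ on both sides. So $V\ket0$ and $V\ket1$ have orthogonal marginals on both sides, and they have the same Schmidt coefficients. This is type Z.
\item Both sides do. Then on each side there is an $X^w$ for which $V\ket\pm$ are eigenvectors with eigenvalues $\pm1$. So these two vectors have orthogonal marginals on both sides, and they have the same Schmidt coefficients. This is type X.
\item Exactly one side does. Then $V\ket1=X^wV\ket0$ with $X^w$ acting on that side. The two marginals on that side are orthogonal, since no element of $\cC_1$ vanishes there. This is type O.
\end{itemize}
Each side of a member of $\cB_Z$ holds a whole column, and an element of $\cC_1$ is nonzero on every column. So the first case applies. Each side of a member of $\cB_X$ holds a whole row, whose indicator lies in $\cC_1$. So the second case applies.
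\end{proof}

\begin{theorem}\label{thm:obstruction}
If $0\le\alpha<\beta(\theta)/(1+\beta(\theta))$, then there is no $\theta$-interpolating spectral point of order $\alpha$.
\end{theorem}
\begin{proof}
Suppose that $f$ is such a point. Apply Lemma~\ref{lem:code} to sets attaining $\beta(\theta)$. Let $\theta_Z,\theta_X>0$ be the total weights of the types Z and X, and put $\tau=\theta_Z+\theta_X$. Then $\tau\ge\beta(\theta)$, so $\alpha(1+\tau)<\tau$.

For $v\in(\mathbb C^2)^{\otimes n}$, let $\hat v$ be its unitary Walsh--Hadamard transform, and put $|v|_\alpha=\sum_{x:\,v_x\ne0}|v_x|^{2\alpha}$. This quantity is multiplicative under tensor products. It satisfies the triangle inequality because $\alpha<1/2$. Define
\[
h(v)=f(V^{\otimes n}v)\Big/\prod_bF_b^\alpha(\Phi_b)^{n\theta(b)}.
\]
By Lemma~\ref{lem:code}, the bound $f\le M^{\alpha,\theta}$ becomes
\begin{equation}\label{eq:h}
h(v)\le|v|_\alpha^{\theta_Z}\,|\hat v|_\alpha^{\theta_X}\,\|v\|^{2\alpha(1-\tau)}.
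\end{equation}
Equality holds if $v$ and $\hat v$ both have entries of constant modulus, since $V^{\otimes n}v$ is then flat.

Let $d=4^\ell$. On $\mathbb F_2^\ell\times\mathbb F_2^\ell$ consider the unit vectors
\[
w(x,x')=d^{-1/2}(-1)^{x\cdot x'},\qquad e(x,x')=d^{-1/2}.
\]
Then $\hat w=w$, $|w|_\alpha=|e|_\alpha=d^{1-\alpha}$ and $|\hat e|_\alpha=1$. The vector $w-e$ has at most $d/2$ nonzero entries, each of modulus $2d^{-1/2}$. Thus
\begin{equation}\label{eq:half}
|w-e|_\alpha\le2^{2\alpha-1}d^{1-\alpha},\qquad\|w-e\|^2\le2.
\end{equation}
Fix $m\ge1$ and put
\[
u=w^{\otimes m},\qquad a=(w-e)^{\otimes m},\qquad y=u-a,\qquad v=a-\hat y=a+\hat a-u.
\]
Then $u=v+y+\hat y$ and $\hat v=v$. With $\Lambda=d^{m(1-\alpha)}$, the equality case of \eqref{eq:h} gives $h(u)=\Lambda^\tau$.

We estimate the three summands as $d\to\infty$. The vector $y$ is a signed sum of $2^m-1$ tensor products of copies of $w$ and $e$, each with at least one factor $e$. Therefore
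\[
|y|_\alpha\le2^m\Lambda,\qquad|\hat y|_\alpha\le2^md^{\alpha-1}\Lambda,\qquad\|y\|\le2^m.
\]
Since $\theta_Z,\theta_X>0$, \eqref{eq:h} shows that both $h(y)$ and $h(\hat y)$ are $o(\Lambda^\tau)$. By \eqref{eq:half},
\[
|\hat v|_\alpha=|v|_\alpha\le|a|_\alpha+|\hat y|_\alpha\le\big(2^{(2\alpha-1)m}+o(1)\big)\Lambda,
\]
and $\|v\|\le2\|a\|+1\le3\cdot2^{m/2}$.

Lemma~\ref{lem:triangle} gives $h(u)\le3^{k\alpha}(h(v)+h(y)+h(\hat y))$. Dividing by $\Lambda^\tau$ and letting $d\to\infty$, we obtain
\[
1\le3^{(k+2)\alpha}\,2^{m((2\alpha-1)\tau+\alpha(1-\tau))}=3^{(k+2)\alpha}\,2^{m(\alpha(1+\tau)-\tau)}.
\]
This is false for large $m$.
\end{proof}

For suitable weights on two crossing bipartitions, the upper bound $f\le M^{\alpha,\theta}$ is not needed. Let $\Phi_{ij}^d=d^{-1/2}\sum_{x=1}^d\ket x_i\ket x_j$ be the maximally entangled pair between parties $i$ and $j$, with the other local spaces one-dimensional.

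\begin{proposition}\label{prop:pairs}
Let $b$ and $b'$ cross, let $0\le\alpha<1/2$, and let $\theta(b)=t$ and $\theta(b')=1-t$, where $\alpha/(1-\alpha)<t<1$. Then no spectral point of order $\alpha$ agrees with $M^{\alpha,\theta}$ on all the pairs $\Phi_{ij}^d$.
\end{proposition}
\begin{proof}
Choose four parties, labelled $1,2,3,4$, that $b$ splits as $13|24$ and $b'$ splits as $14|23$. A point $f$ as in the statement has
\[
f(\Phi_{ij}^d)=\begin{cases}
d^{1-\alpha}&\text{if $ij\in\{12,34\}$,}\\
d^{(1-\alpha)t}&\text{if $ij\in\{14,23\}$,}\\
d^{(1-\alpha)(1-t)}&\text{if $ij\in\{13,24\}$.}
\end{cases}
\]
Put $\psi=\Phi_{12}^d\otimes\Phi_{34}^d$ and $\varphi=\Phi_{14}^d\otimes\Phi_{23}^d$. Then $f(\psi)=d^{2(1-\alpha)}$, and $f(\varphi)=o(f(\psi))$ as $d\to\infty$.

Flattened along $13|24$, the vector $\psi-\varphi$ is $2/d$ times the projection onto the antisymmetric subspace of $\mathbb C^d\otimes\mathbb C^d$. So its squared norm is at most $2$, and across this cut it is maximally entangled of rank $\binom d2$. Its normalization can be prepared by LOCC from $\Phi_{14}^{\binom d2}\otimes\Phi_{13}^d\otimes\Phi_{24}^d$: parties $1$ and $4$ embed their halves of the first pair into antisymmetric subspaces, and teleport one register to parties $3$ and $2$, respectively. Hence
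\[
f(\psi-\varphi)\le2^\alpha(d^2/2)^{(1-\alpha)t}d^{2(1-\alpha)(1-t)}=2^{\alpha-(1-\alpha)t}f(\psi).
\]
Apply Lemma~\ref{lem:triangle} to $\psi=(\psi-\varphi)+\varphi$ with $p=(1-\epsilon,\epsilon)$. Letting $d\to\infty$ and then $\epsilon\to0$ gives $1\le2^{\alpha-(1-\alpha)t}$, contrary to the choice of $t$.
\end{proof}

\section{The range of interpolation}\label{sec:range}

\begin{theorem}\label{thm:faces}
Let $\alpha\in(0,1)$, and let $\cB\subseteq B_k$ be nonempty. The following are equivalent.
\begin{enumerate}
\item $\alpha\ge1/2$, or no two members of $\cB$ cross.
\item $F^{\alpha,\G}$ is a spectral point for every geometric mean $\G$ whose weights are supported in $\cB$.
\item For every $\theta$ supported in $\cB$, there is a $\theta$-interpolating spectral point of order $\alpha$.
\item For every $\theta$ supported in $\cB$, some spectral point of order $\alpha$ agrees with $M^{\alpha,\theta}$ on all maximally entangled pairs.
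\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:spectral}, (i) implies (ii) and (iii). Pairs are flat, so (iii) implies (iv). By Proposition~\ref{prop:pairs}, (iv) implies (i).

To see that (ii) implies (iv), we check that $F^{\alpha,\G}(\Phi_{ij}^d)=M^{\alpha,\theta}(\Phi_{ij}^d)$ for every $\alpha$ and $\G$. Let $x=(\Phi_{ij}^d)^{\otimes n}$, and let $\eta$ be the total weight of the bipartitions that separate $i$ from $j$. On the symmetric subspace, $D_{S_b,n}$ equals $D_{\{i\},n}$ for these bipartitions and equals $I$ for the others. By Jensen's inequality and \eqref{eq:inverse},
\[
q_n(\Phi_{ij}^d)=\langle x,D_{\{i\},n}^{s\eta}x\rangle\ge\langle x,D_{\{i\},n}^{-1}x\rangle^{-s\eta}\ge(d^n/\mu_n)^{s\eta}.
\]
Thus $F^{\alpha,\G}(\Phi_{ij}^d)\ge d^{(1-\alpha)\eta}=M^{\alpha,\theta}(\Phi_{ij}^d)$. The reverse inequality is part of Proposition~\ref{prop:upper}.
\end{proof}

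\begin{theorem}\label{thm:weights}
Let $\alpha\in[0,1)$, and let $\theta$ be a probability distribution on $B_k$. A $\theta$-interpolating spectral point of order $\alpha$ exists if $\alpha\ge\kappa(\theta)/(1+\kappa(\theta))$, and does not exist if $\alpha<\beta(\theta)/(1+\beta(\theta))$.
\end{theorem}
\begin{proof}
The second claim is Theorem~\ref{thm:obstruction}. For $\alpha>0$ the first condition reads $s\,\kappa(\theta)\le1$, so Lemma~\ref{lem:admissible} and Theorem~\ref{thm:spectral} apply.

For $\alpha=0$ the first condition says that $\theta$ is noncrossing, which is the case treated in \cite{VZ26}. It also follows from the results above. Since $0\le F^{\alpha,\G}\le M^{\alpha,\theta}$ and $M^{\alpha,\theta}\to M^{0,\theta}$ pointwise as $\alpha\to0$, Tychonoff's theorem gives a pointwise cluster point of $F^{\alpha,\G}$. This cluster point is normalized, additive and multiplicative, and it is at most $M^{0,\theta}$ with equality on flat tensors. It is invariant under nonzero scalars and monotone under local contractions, so it is monotone under restriction.
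\end{proof}

\begin{corollary}\label{cor:exact}\leavevmode
\begin{enumerate}
\item For every $k$, the asymptotic spectrum of complex $k$-tensors contains a $\theta$-interpolating point if and only if $\theta$ is noncrossing.
\item Let $k=4$ and $\alpha\in[0,1)$, and let $\tau$ be the total weight of $12|34$, $13|24$ and $14|23$. A $\theta$-interpolating point of order $\alpha$ exists if and only if at most one of these three bipartitions has positive weight, or $\alpha\ge\tau/(1+\tau)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), $\kappa=0$ if $\theta$ is noncrossing, and $\beta>0$ otherwise. For (ii), the three bipartitions cross each other and cross no other bipartition. So $\beta=\kappa=\tau$ whenever at least two of them have positive weight.
\end{proof}

For example, uniform weights on the seven bipartitions of four parties admit an interpolating point of order $\alpha<1$ exactly when $\alpha\ge3/10$.

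\begin{remark}
For $k\ge5$ it can happen that $\beta<\kappa$, for instance when the crossing graph is a path on four vertices. For such individual weights we do not know whether an interpolating point exists when $\beta/(1+\beta)\le\alpha<\kappa/(1+\kappa)$.
\end{remark}

\end{document}
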